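# Critical temperature of anisotropic Ising model: a formula uniform in the dimension and the couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Kryzhanovsky and Litinskii used the *n*-vicinity method to express the critical temperature of the anisotropic Ising model on a *D*-dimensional cubic lattice through the effective coordination number $q$. Their expression is heuristic and restricted to $q\ge16/3$. Here we prove a formula for every $D\ge2$ and all couplings $J_1\ge\dots\ge J_D>0$. The critical inverse temperature equals the Bethe value plus an explicit positive term multiplied by $e^{O(\delta)}$, where $\delta=J_2/(J_2+\dots+J_D)$ and the implied constant is absolute. This determines the error of the Bethe approximation up to a constant factor for all these lattices, and asymptotically as $\delta\to0$, however large $J_1$ is. For large $q$ the relative error of our formula is $O(q^{-5/2})$, whereas every function of $q$ alone has a worst-case error of order at least $q^{-3/2}$. We also find the exact supremum of the critical temperature for each $q>2$ at fixed total coupling.

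## 1. Introduction

Since Onsager's solution [1], the critical temperature of the rectangular Ising lattice has been known for any ratio of its two couplings. In higher dimensions one relies on approximations and bounds, and each of them is usually accurate for only one kind of anisotropy.

In [2] Kryzhanovsky and Litinskii replaced the distribution of the energy at fixed magnetization by a Gaussian one. For axial couplings $J_1,\dots,J_D$ this gives

$$b_c=\frac{1-\sqrt{1-4/q}}{2},\qquad b=\beta\frac{\sum J_i^2}{\sum J_i},\qquad q=\frac{2(\sum J_i)^2}{\sum J_i^2}\ge\frac{16}3. \tag{1}$$

For smaller $q$ the method predicts a spurious transition of the first kind. A later version [3] adds the third moment and a fitted parameter. For equal couplings there is also the formal $1/D$ series [4, 5].

On the rigorous side, Fisher [6] bounded the correlations by self-avoiding walks, so the Bethe value $\beta_0$ is a lower bound for $\beta_c$. A related one-sided criterion for coupled layers is proved in [7]. The infrared method [8] gives an upper bound, but not even the correct order for weakly coupled chains. For such chains, [6, 9] determine $\beta_cJ_1$ up to an additive $O(1)$. For the isotropic cubic lattice, Qiu [10] recently sharpened both the walk bound and the infrared bound.

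In this paper we prove upper and lower bounds for $\beta_c-\beta_0$ that match uniformly in the dimension and the anisotropy. To our knowledge, such bounds were not available before. Our infrared bound is an anisotropic version of Qiu's. Our lower bound retains the cost of deleting a path, as in [10], and iterates as in Simon's inequality [11]. The new step is to evaluate both bounds uniformly in the correlation length of a chain and to show that their leading terms coincide.

Sec. 2 fixes the notation, and Sec. 3 states the formula. The two bounds are obtained in Sec. 4 and Sec. 5. In Sec. 6 we find the error of (1) and treat weakly coupled chains, and Sec. 7 discusses the limits of the result. The longer proofs are in the Appendixes.

## 2. Notations and general expressions

The spins $\sigma_x=\pm1$, $x\in\mathbb Z^D$, have energy $-\sum_{x,i}J_i\sigma_x\sigma_{x+e_i}$, where $D\ge2$ and $J_1\ge\dots\ge J_D>0$. By $\beta_c$ we denote the threshold of spontaneous magnetization. Lines parallel to $e_1$ are called chains. The letter $f$ runs over the transverse steps $\pm e_2,\dots,\pm e_D$, and a subscript $f=\pm e_j$ means the subscript $j$. Put

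$$J_\perp=J_2+\dots+J_D,\qquad\delta=J_2/J_\perp\le1.$$

All constants $c,C>0$, including those in $O(\cdot)$ and $\asymp$, are absolute. We write $X\doteq Y$ if $|\ln(X/Y)|\le C\delta$. The sign $\int$ means the average over $k\in[-\pi,\pi]^D$.

For $0<t<1$ define

$$z(t)=\frac{1-t}{1+t},\quad u(t)=1-z(t),\quad s(t)=\frac{2t}{1-t^2},\quad v(t)=\sum_{n\ne0}t^{2|n|}(1+|n|z)=u^2\,\frac{8-4u+u^2}{8(1-u)}. \tag{2}$$

With $K_i=\beta J_i$ and $t_i=\tanh K_i$, we set

$$u_i=u(t_i)=1-e^{-2K_i},\quad v_i=v(t_i),\quad\zeta=e^{-2K_1},\quad w=\sum_{j\ge2}u_j,\quad\Delta=\frac12\sum_{i<j}v_iv_j. \tag{3}$$

Note that $\sum_iu_i-1=w-\zeta$.

We use the following known facts [1, 12, 13].

- The Griffiths inequalities: products of spins have nonnegative means and covariances, so their means increase with the couplings.
- For $\beta<\beta_c$, the mean square magnetization per site on a growing torus tends to zero. For $\beta>\beta_c$, the infinite-volume two-point function with free boundary conditions is bounded below by a positive constant.
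- The rectangular lattice is ordered when $\sinh2K_1\sinh2K_2>1$.

The first and third facts give

$$t_2\le\zeta,\qquad e^{2K_2}\le1+\sqrt2\qquad(\beta\le\beta_c). \tag{4}$$

We call an auxiliary vector $\tau\in(0,1)^D$ *balanced* if

$$\sum_iu(\tau_i)=1\quad\text{and}\quad\tau_j\le3\tau_1\ \text{ for all }j. \tag{5}$$

For such a vector put $z_i=z(\tau_i)$, $s_i=s(\tau_i)$, $z=z_1$ and $p_f=\tau_f/(1+\tau_f)$. The equality in (5) reads $\sum_fp_f=z$. Define

$$d=\frac{\max_{j\ge2}\tau_j}{\sum_{j\ge2}\tau_j},\quad T=\sum_f\tau_f^2,\quad A=\frac T{z^2},\quad U=8\!\!\sum_{2\le i<j}\!\!\tau_i^2\tau_j^2,\quad\varepsilon=\frac{Tv(\tau_1)+U}z. \tag{6}$$

Since $z\le\sum_f\tau_f\le2z$, we have $\tau_f\le dz$ and $A\le2d$. Moreover,

$$\varepsilon\asymp A(\tau_1^2+A)\le Cd\,\tau_1. \tag{7}$$

Indeed, $v(\tau_1)\asymp\tau_1^2/z$ and $U\le T^2$, which settles the case $\tau_1\ge1/2$. Otherwise $z\ge1/3$, and we also use $T^2\le U+18\tau_1^2T$ and $T\le6\tau_1$.

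If $K_2\le C\delta$, then $v_j\doteq4t_j^2$ for $j\ge2$. In that case (2), (3) and (6) show that

$$\tau_j\doteq t_j\ (j\ge2),\quad z\doteq\zeta,\quad u(\tau_1)\doteq u_1\qquad\Longrightarrow\qquad z\varepsilon\doteq\Delta. \tag{8}$$

Finally, let $0\le a_j\le1/5$, $\sum a_j=1$ and $\hat a=\sum a_j\cos k_j$. Then

$$\int\frac1{(1-\hat a)^2}\le C,\qquad\int\frac{\hat a^6}{1-\hat a}\le C\Big(\sum a_j^2\Big)^3. \tag{9}$$

The first integral is convex in $(a_j)$. It is therefore largest at an extreme point, where five coordinates equal $1/5$, and there it converges. The second bound follows from the Cauchy–Schwarz inequality and the Khintchine-type bound $\int\hat a^{12}\le C(\sum a_j^2)^6$.

## 3. Equation for the critical point

### 3.1. Main equation

The Bethe value $\beta_0$ is the unique root of

$$\sum_{i=1}^D\left(1-e^{-2\beta_0J_i}\right)=1. \tag{10}$$

**Statement 1.** There is an absolute constant $C$ such that, for every $D\ge2$ and all $J_1\ge\dots\ge J_D>0$,

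$$\beta_c=\beta_0+e^{\theta}\,\frac{\sum_{i<j}v_iv_j}{4\sum_iJ_i(1-u_i)}\Bigg|_{\beta=\beta_0},\qquad|\theta|\le C\delta. \tag{11}$$

Also, at $\beta=\beta_c$,

$$\sum_iu_i-1\doteq\frac12\sum_{i<j}v_iv_j,\qquad w\doteq\zeta. \tag{12}$$

The proof is given in Sec. 4 and Sec. 5. The parameter $\delta$ does not involve $J_1$, so it can be arbitrarily small for any $q>2$.

### 3.2. The effective number of planes

Statement 1 implies that, with no restriction on the couplings,

$$(\beta_c-\beta_0)\sum_iJ_i\asymp\frac1\Pi,\qquad\Pi=\frac{\big(\sum_{i<j}J_iJ_j\big)^2}{\sum_{i<j}J_i^2J_j^2}. \tag{13}$$

The number $\Pi$ counts coordinate planes in the same way that $q/2$ counts axes.

To check (13), note that $u_2\le1/2$ at $\beta_0$. Hence $\zeta=w\asymp\beta_0J_\perp$, and $v_j\asymp\zeta^2J_j^2/J_\perp^2$ for $j\ge2$. Also $\sum_{i<j}J_iJ_j\asymp J_\perp\sum_iJ_i$.

If $K_1\le1$, then $\zeta\asymp1$ and $J_1\le CJ_\perp$, and the fraction in (11) has order $J_\perp^{-5}\sum_{i<j}J_i^2J_j^2$. If $K_1>1$, then $J_\perp\le CJ_1\zeta$ and $v_1\asymp1/\zeta$, and the fraction has order $J_1^{-1}J_\perp^{-2}\sum_{j\ge2}J_j^2$. Both cases give (13).

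## 4. Interval $\beta<\beta_c$

In this section we prove that

$$w-\zeta\le e^{C\delta}\Delta,\qquad w\le e^{C\delta}\zeta\qquad(\beta\le\beta_c). \tag{14}$$

This is trivial when $\beta\le\beta_0$. By continuity it suffices to treat $\beta_0\le\beta<\beta_c$, where $w\ge\zeta$.

### 4.1. The infrared bound

**Statement 2.** Let $D\ge3$ and $0<\beta<\beta_c$. There are numbers $g_i\in[t_i,1]$ such that, with

$$\gamma_i=\frac1{\coth2K_i-g_i},\qquad\mathcal G(x)=\int\frac{\cos(k\cdot x)}{\sum_i\gamma_i(1-\cos k_i)},$$

we have

$$1\le\mathcal G(0),\qquad1-g_i\le\mathcal G(0)-\mathcal G(e_i). \tag{15}$$

The proof is in Appendix A. The range of $g_i$ gives $\sinh2K_i\le\gamma_i\le e^{2K_i}\sinh2K_i$.

If $\delta\le1/5$, then (15) and (9) yield $\beta J_\perp\le C$, that is, $K_2\le C\delta$. For larger $\delta$ the last inequality follows from (4). Consequently,

$$K_j\doteq t_j\doteq u_j/2,\qquad K_j\le C\delta\qquad(j\ge2,\ \beta\le\beta_c). \tag{16}$$

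The next statement evaluates the integrals in (15). It is proved in Appendix B.

**Statement 3.** There is $d_0>0$ with the following property. Let $\tau$ be balanced with $d\le d_0$, and put

$$N(x)=\int\frac{\cos(k\cdot x)}{\sum_is_i(1-\cos k_i)},\qquad\nu_i=\frac1{s_i}-N(0)+N(e_i).$$

Then $1\le N(0)\le1+C\varepsilon$ and all $\nu_i>0$. If $\coth2K_i-1\ge\nu_i/N(0)$ for all $i$, then

$$\sum_iu_i-1\le z\varepsilon(1+Cd). \tag{17}$$

### 4.2. Small values of $\delta$

Let $\delta\le\delta_0$, a sufficiently small absolute constant. As functions of $s$, both $t$ and $u=1+s-\sqrt{1+s^2}$ are increasing and concave, and they vanish at zero. Choose $\Lambda$ so that the vector $\tau$ defined by $s_i=\gamma_i/\Lambda$ satisfies $\sum_iu(\tau_i)=1$.

Since $\gamma_i\ge\sinh2K_i$ and $\beta\ge\beta_0$, we have $\Lambda\ge1$. By (4), $\gamma_j\le3\gamma_1$, so $\tau$ is balanced. By (16), $\tau_j\doteq t_j/\Lambda$ for $j\ge2$, so $d\le C\delta$.

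Now $\mathcal G=N/\Lambda$, and (15) gives $\Lambda\le N(0)$ and

$$\coth2K_i-1=\frac1{\gamma_i}-(1-g_i)\ge\frac{\nu_i}\Lambda\ge\frac{\nu_i}{N(0)}.$$

Thus (17) holds, and $\Lambda\le1+C\delta\tau_1$ by (7).

It remains to compare $\tau$ with $t$. We have $\tau_j\doteq t_j$ for $j\ge2$, and hence $z=\sum_{j\ge2}u(\tau_j)\doteq w$. Then (17) and (7) give $0\le w-\zeta\le C\delta w$, so $\zeta\doteq w\doteq z$. Concavity gives $u(\tau_i)\ge u_i/\Lambda$ for all $i$. Therefore

$$u_1/\Lambda\le u(\tau_1)\le1-\zeta/\Lambda\le u_1+C\delta\,u(\tau_1),$$

and $u(\tau_1)\doteq u_1$. Now (8) and (17) imply (14).

### 4.3. Other values of $\delta$

If $\delta>\delta_0$, then (4) gives $w\le2K_2/\delta\le Cu_2\le C\zeta$. Also $1\le u_1+w\le Cu_1$, and hence

$$\Delta\ge c\,u_1^2u_2^2/\zeta\ge cw^2/\zeta\ge cw.$$

In this range every constant is at most $e^{C\delta}$, so (14) holds.

## 5. Interval $\beta>\beta_c$

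### 5.1. The lower bound

Define $\lambda>0$ and a new vector $\tau$ by

$$\sum_f\frac{t_f}{\lambda+t_f}=\zeta,\qquad\tau_1=t_1,\qquad\tau_j=t_j/\lambda\quad(j\ge2). \tag{18}$$

Then $z=\zeta$, the equality in (5) holds, and $d\le\delta$ by the concavity of $\tanh$.

**Statement 4.** If $\beta>\beta_c$, then $\lambda\ge1$, so that $\tau$ is balanced, and $\ln\lambda\ge\varepsilon e^{-Cd}$.

The proof is in Appendix C. By continuity the statement also holds at $\beta_c$, where

$$w-\zeta=(\lambda-1)\sum_f\frac{p_f}{1+t_f}\ge\frac{(\lambda-1)\zeta}{1+t_2}\ge z\varepsilon e^{-C\delta}. \tag{19}$$

The first inequality in (19), together with (14), shows that $\lambda\doteq1$. Hence (8) applies, and (19) and (14) give (12).

### 5.2. The critical temperature

By (19), $\beta_c>\beta_0$. On $[\beta_0,\beta_c]$ both $w$ and $1/\zeta$ increase, while their product goes from 1 to at most $e^{C\delta}$. So each of them varies by a factor $e^{O(\delta)}$.

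The same holds for $1-u_i=\zeta^{J_i/J_1}$ and for $\beta\doteq w/2J_\perp$. It also holds for $u_i$, because $u_i/\beta$ decreases. Therefore it holds for $\Delta$ and for

$$\frac{\partial}{\partial\beta}\sum_iu_i=2\sum_iJ_i(1-u_i).$$

The mean value theorem turns (12) into (11). This proves Statement 1.

## 6. Physical consequences

### 6.1. Dependence on the coordination number

Let $B=qb=2\beta\sum J_i$, and let $B_c$ and $B_0$ be its values at $\beta_c$ and $\beta_0$. Put $a_i=J_i/\sum_jJ_j$ and $m_n=\sum_ia_i^n$, so that $m_2=2/q$.

**Statement 5.** (a) Fix $q>2$ and let $\alpha=\sqrt{2/q}$. The infimum of $B_c$ over all dimensions and couplings with this $q$ is the root $B_*$ of $e^{-\alpha B}=(1-\alpha)B$. It is not attained.

(b) As $q\to\infty$, uniformly in the dimension and the couplings,

$$B_c=1+\frac1q+\frac3{q^2}-\frac{m_3}6-\frac{5m_4}{24}+O(a_1q^{-2}). \tag{20}$$

To prove (a), note that $(e^{-x}-1+x)/x^2$ decreases, that $a_i\le\alpha$, and that $\sum a_i^2=\alpha^2$. Hence

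$$\sum_i(1-e^{-Ba_i})\le B-(e^{-\alpha B}-1+\alpha B).$$

At $B=B_0$ this gives $B_c>B_0\ge B_*$. Conversely, take $J_2=\dots=J_D$ and let $D\to\infty$ at fixed $q$. Then $a_1\to\alpha$, $B_0\to B_*$ and $\Pi\to\infty$, so $B_c\to B_*$ by (13).

To prove (b), note that $m_2\le a_1\le\sqrt{m_2}$ and $\delta=O(a_1)$. Expanding (10) and (11) gives

$$B_0=1+\frac{m_2}2+\frac{m_2^2}2-\frac{m_3}6+\frac{m_4}{24}+O(a_1m_2^2),\qquad B_c-B_0=\frac{m_2^2-m_4}4+O(a_1m_2^2).$$

Their sum is (20). The same calculation shows that (11) with $\theta=0$ has relative error $O(q^{-5/2})$.

Formula (1) gives $B=1+q^{-1}+2q^{-2}+O(q^{-3})$. It therefore exceeds the true value by

$$\frac{m_3}6+\frac{5m_4}{24}-\frac1{q^2}+O(a_1q^{-2}). \tag{21}$$

For equal couplings this is $-1/(3q^2)+O(q^{-3})$, which accounts for the good agreement observed in [2].

At fixed $q$, however, $m_3$ is not determined. It is $O(q^{-2})$ when all couplings are equal except possibly one smaller one. It approaches its supremum $(2/q)^{3/2}$ on the lattices used in (a). Thus the worst-case error of (1) is $\frac{\sqrt2}3q^{-3/2}+O(q^{-2})$. Any function of $q$ alone has worst-case error at least $\frac{\sqrt2}6q^{-3/2}-O(q^{-2})$.

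### 6.2. Weakly coupled chains

Fix $J_2,\dots,J_D$ and let $\eta=J_\perp/J_1\to0$. Then $q\to2$, where the *n*-vicinity method does not apply. At $\beta_c$ we have $\zeta\le w\le\eta\ln(1/\zeta)$, so $\zeta\to0$. Hence $v_1\sim5/(8\zeta)$ and, by (4), $w\sim2\beta_cJ_\perp$. Equation (12) gives

$$2\beta_cJ_1=\ln\frac1\eta-\ln\ln\frac1\eta+\ln\left(1+\frac{5\,e^{O(\delta)}}{8q_\perp}\right)+o(1),\qquad q_\perp=\frac{2J_\perp^2}{\sum_{j\ge2}J_j^2}. \tag{22}$$

The first two terms are the law of [6, 9]. Equation (22) shows that its $O(1)$ remainder is positive, has exact order $1/q_\perp$, and has leading coefficient $5/8$ as $\delta\to0$. This limit corresponds to the transverse-field Ising model [14], for which the first correction in the inverse coordination number was calculated formally in [15].

## 7. Discussion and conclusions

The coordination number $q$ determines the first correction to mean field theory but not the next one. The Bethe equation retains the separate couplings, and its error is governed by the effective number of planes $\Pi$. Formula (11) describes this error from the isotropic lattice to weakly coupled chains. In particular, it covers the interval $2<q<16/3$, where (1) is unavailable.

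For equal couplings, (20) agrees with the series of [4], $B_c=1+q^{-1}+\frac73q^{-2}+8q^{-3}+\dots$, through the third term. Formula (11) with $\theta=0$ has 4 in place of 8. That series therefore indicates that the order $\delta$ of $\theta$ cannot be reduced.

We have not computed the constant $C$. When $\delta$ is not small, as is always the case for $D=2,3$, Statement 1 gives only the order of $\beta_c-\beta_0$. In particular, it does not improve the numerical interval of [10] for the isotropic cubic lattice.

## Appendix A

We prove Statement 2 by reflection positivity [8, 12]. The isotropic three-dimensional form of (A1) below is due to Qiu [10]. The separate parameters $\mu_i$ allow us to treat unequal couplings.

Consider a torus of even side. Let $g_i=\langle\sigma_0\sigma_{e_i}\rangle\in[t_i,1]$, and define $\gamma_i$ accordingly. Choose $\vartheta_i\in(0,\pi/4)$ with $\cos2\vartheta_i=e^{-2K_i}$, and put $\kappa_i=\tan2\vartheta_i$ and $\mu_i=\gamma_i/\kappa_i$. For a real field $\varphi$ define

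$$\Xi(\varphi)=\sum_\sigma\prod_{x,i}\cos(\vartheta_i\nabla_i\sigma_x+\mu_i\nabla_i\varphi_x),\qquad\nabla_i\varphi_x=\varphi_{x+e_i}-\varphi_x.$$

At $\varphi=0$ the summands are proportional to the Ising weights.

Cut the torus into two halves through bonds of direction $i$. A cut bond $xy$ contributes $\cos\psi_x\cos\psi_y+\sin\psi_x\sin\psi_y$, where $\psi=\vartheta_i\sigma+\mu_i\varphi$. Let $\varphi^\pm$ be the fields obtained by reflecting either half of $\varphi$. Then $\Xi(\varphi^\pm)\ge0$, and the Cauchy–Schwarz inequality gives $\Xi(\varphi)^2\le\Xi(\varphi^+)\Xi(\varphi^-)$.

Among the maximizers of $\Xi$ subject to $|\varphi_x|\le1$, take one with the fewest bonds of nonzero gradient. If there is such a bond, cut through it. Both $\varphi^\pm$ are then maximizers, and one of them has fewer such bonds, a contradiction. Thus $\Xi$ has a maximum at zero.

We have $\tan(\vartheta_i\nabla_i\sigma)=\kappa_i\nabla_i\sigma/2$ and

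$$\langle\cos^{-2}(\vartheta_i\nabla_i\sigma)\rangle=1+\kappa_i^2(1-g_i)/2=\kappa_i^2/(2\gamma_i).$$

The second derivative of $\Xi$ at zero is nonpositive, which now reads

$$\Big\langle\Big(\sum_{x,i}\gamma_i\nabla_i\sigma_x\nabla_i\varphi_x\Big)^2\Big\rangle\le2\sum_{x,i}\gamma_i(\nabla_i\varphi_x)^2.$$

Taking plane waves for $\varphi$ gives

$$\sum_x\langle\sigma_0\sigma_x\rangle\cos(k\cdot x)\le\frac1{\sum_i\gamma_i(1-\cos k_i)},\qquad k\ne0. \tag{A1}$$

The averages of the left side over all $k$, with weights $1$ and $1-\cos k_i$, equal $1$ and $1-g_i$. For $\beta<\beta_c$ the contribution of $k=0$ tends to zero. Let the torus grow along a subsequence on which all $g_i$ converge. The Riemann sums converge because $D\ge3$, and we obtain (15).

## Appendix B

We prove Statement 3. Take $d_0\le1/5$, so that $D\ge6$.

*Representation by walks.* We claim that $N(x)$ is the total weight of the walks from 0 to $x$ without immediate reversals, where a step $e$ has weight $\tau_e$.

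Extend the notation $p_e=\tau_e/(1+\tau_e)$ to all $2D$ steps. The numbers $p_{e'}/(1-p_e)$, $e'\ne-e$, form a stochastic matrix, so the total weight of the $n$-step walks is bounded in $n$. All sums therefore converge once $\tau$ is multiplied by a factor less than 1.

For these reduced weights, let $F$ be the Fourier transform of the sum over walks, and let $F_e$ be the part with last step $e$. Then $F=1+\sum_eF_e$ and $F_e=\tau_e\exp(ik\cdot e)(F-F_{-e})$. Solving gives

$$1/F=1-\sum_iu(\tau_i)+\sum_is(\tau_i)(1-\cos k_i).$$

The claim follows when the factor increases to 1, by monotone and dominated convergence.

*Counting the walks.* Define the nonnegative numbers

$$\ell=N(0)-1,\qquad\ell_i=N(e_i)-\tau_i,\qquad L=\sum_f\tau_f\ell_f.$$

A walk consists of transverse steps and straight segments along chains. A segment of signed length $n\in\mathbb Z$ has weight $h(n)=\tau_1^{|n|}$, and

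$$\sum_nh(n)=\frac1z,\qquad\sum_{n\ne0}h(n)\le\frac{2\tau_1}z,\qquad(h*h)(n)=\tau_1^{|n|}\Big(|n|+\frac1z-s_1\Big).$$

We classify the terms of $\ell$ and $L$ by the number of transverse steps. In $L$ we count the factor $\tau_f$ as a closing step, so this number is always even.

1. Terms with two transverse steps give exactly the first terms in (B1) below.

2. Terms with four transverse steps and only empty segments are squares. They contribute $U$ to each of $\ell$ and $L$.

3. Every other term with four transverse steps has at least two nonempty segments, and the length of a third segment is determined by the others. The transverse steps have total weight at most $3T^2$. There are five segments for $\ell$ and four for $L$, so the contributions are $O(\tau_1^2A^2)$ and $O(z\tau_1^2A^2)$.

4. For the remaining terms, cut the walk after its sixth transverse step (its fifth, for $L$). Discard the ban on reversals before and at the cut. Put $\Sigma=\sum_f\tau_f$ and $a_j=2\tau_j/\Sigma$ for $j\ge2$. The two contributions are then at most $\int\hat h^6(\Sigma\hat a)^6\hat N$ and $\int\hat h^5(\Sigma\hat a)^6\hat N$. We have $0\le\hat h(k_1)\le1/z$, $\int\hat h=1$ and $\hat N\le1/[\Sigma(1-\hat a)]$. By (9), the contributions are $O(A^3)$ and $O(zA^3)$.

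By (7), we conclude that

$$\ell=T\sum_{n\ne0}\tau_1^{2|n|}\Big(|n|+\frac1z-s_1\Big)+U+O(d\varepsilon),\qquad L=T\sum_{n\ne0}\tau_1^{2|n|}+U+O(dz\varepsilon). \tag{B1}$$

In particular, $\ell\le C\varepsilon$ and $L\le Cz\varepsilon$. Since $zs_1=(1-z^2)/2$, it also follows that

$$z\ell+zs_1L=Tv(\tau_1)+\big(1-\tfrac12u(\tau_1)^2\big)U+O(dz\varepsilon)=z\varepsilon(1+O(d)). \tag{B2}$$

*Passing to the couplings.* Put $y_i=s_i(\ell-\ell_i)$. The definition of $N$ and (5) give

$$\sum_is_i\big(N(0)-N(e_i)\big)=1=\sum_is_i(1-\tau_i),$$

so $\sum_iy_i=0$. Using $\sum_{j\ge2}s_j=z(1+O(d))$, we obtain

$$\sum_{j\ge2}|y_j|\le Cz\varepsilon,\qquad y_1=L-z\ell+O(dz\varepsilon). \tag{B3}$$

Thus $y_i/z_i=O(\varepsilon)$ for every $i$, and $\nu_i=(z_i-y_i)/s_i$ is positive when $d_0$ is small.

The hypothesis $\coth2K_i-1\ge\nu_i/N(0)$ is equivalent to

$$z_i^2e^{4K_i}\le1+(1-z_i^2)\frac{\ell+y_i/z_i}{1-y_i/z_i}.$$

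We apply $(1+x)^{-1/2}\ge1-x/2$ and sum over $i$. Since $1-z_i^2=2z_is_i$ and $\sum_iz_i^2s_i\le2z$,

$$\sum_iu_i-1=\sum_i(z_i-e^{-2K_i})\le\sum_i\big(z_i^2s_i\ell+z_is_iy_i\big)+O(z\varepsilon^2).$$

By (B3), the terms with $i\ge2$ sum to $z\ell+O(dz\varepsilon)$, and the term with $i=1$ is $zs_1L+O(dz\varepsilon)$. Now (B2) gives (17).

## Appendix C

We prove Statement 4, with $\lambda$ and $\tau$ as in (18).

*A criterion for disorder.* Fix a transverse step $f_0$, and let $\mathcal E$ be the lattice with the bond $b_0=\{-f_0,0\}$ removed. Consider walks

$$\omega=(n_0,f_1,n_1,\dots,n_{r-1},f_r)$$

from 0. Here $n_k$ is the signed length of the segment $I_k$, which lies on the chain $\xi_k=f_1+\dots+f_k$. Call $\omega$ *admissible* if $(n_{k-1},f_k)\ne(0,-f_{k-1})$ for $1\le k\le r$. Since $\sum_fp_f=z$,

$$P(\omega)=\prod_{k=1}^r\frac{\tau_1^{|n_{k-1}|}p_{f_k}}{1-p_{f_{k-1}}}$$

is the law of a Markov chain on admissible walks. The product of the weights $t_b$ along $\omega$ equals $\lambda^rP(\omega)(1-p_{f_0})/(1-p_{f_r})$.

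Write $\sigma_b$ for the product of the spins at the ends of a bond $b$. For a self-avoiding $\omega$ in $\mathcal E$ put

$$R(\omega)=\Big\langle\prod_{b\in\omega}(1+t_b\sigma_b)\Big\rangle_{\mathcal E\setminus\omega}^{-1}\le1.$$

In finite volume $R=Z(\mathcal E\setminus\omega)/Z(\mathcal E)$. Here $Z$ is the total weight of the even bond sets, that is, those in which every degree is even.

Let $x$ be at transverse distance greater than $r$ from 0. Each bond set in the high-temperature expansion of $\langle\sigma_0\sigma_x\rangle_{\mathcal E}$ contains a self-avoiding path from 0 to $x$. Remove its initial part $\omega$, up to and including the $r$-th transverse step. What remains is a bond set in $\mathcal E\setminus\omega$ whose odd vertices are $x$ and the end $x'$ of $\omega$.

Let $\mathcal E'$ be the full lattice without the last bond of $\omega$. The Griffiths inequalities give

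$$\frac{\langle\sigma_0\sigma_x\rangle_{\mathcal E}}{1-p_{f_0}}\le\lambda^r\,\mathbf E_P\left[\mathbf 1_{\rm sa}\,R(\omega)\,\frac{\langle\sigma_{x'}\sigma_x\rangle_{\mathcal E'}}{1-p_{f_r}}\right], \tag{C1}$$

where $\mathbf 1_{\rm sa}$ is the indicator of self-avoidance. The inequality passes to infinite volume by dominated convergence.

Suppose that $\lambda^r\max_{f_0}\mathbf E_P[\mathbf 1_{\rm sa}R]<1$. Iterating (C1) then gives decay in the transverse directions. Restoring $b_0$ increases $\langle\sigma_0\sigma_x\rangle_{\mathcal E}$ by at most $\langle\sigma_{-f_0}\sigma_x\rangle_{\mathcal E}$, which also decays. This is impossible for $\beta>\beta_c$. Hence, for every $r$,

$$\lambda^r\max_{f_0}\mathbf E_P[\mathbf 1_{\rm sa}R]\ge1. \tag{C2}$$

In particular, $\lambda\ge1$ and $\tau$ is balanced.

*Reduction to small $d$.* Choose $f$ with the largest $\tau_f$. Then $p_f\ge dz/4$. Also $\tau_1\ge dz/6$ and $z+2\tau_1\ge1$, so $\tau_1\ge d/8$. The walks $(-m,f,n,-f)$ with $1\le n\le m$ intersect themselves. Their total probability is at least $cp_f^2\tau_1^2/z^2\ge cd^4$.

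Thus (C2) with $r=2$ gives $\ln\lambda\ge cd^4$. Since $\varepsilon\le C$, this proves Statement 4 when $d$ exceeds any fixed constant.

From now on $d$ is small and $r=\lceil1/d\rceil$. Let $Q$ be the law under which all $n_k$ and $f_k$ are independent, with $Q(n)=z\tau_1^{|n|}$ and $Q(f)=p_f/z\le d$. Then $P\le(1-d)^{-r}Q\le CQ$. Every admissible transition has at least the same probability under $P$ as under $Q$.

*The cost of deleting a segment.* Put $\phi(0)=0$ and

$$\phi(m)=\sum_{n\ge1}\tau_1^{2n}(m+n-1)\quad(m\ge1),\qquad Y_k=T\phi(|n_k|).$$

Thus $Y_k$ is the total $\tau$-weight of the rectangles of transverse width one that share a bond with $I_k$. By (7),

$$T\sum_{n\ge1}\tau_1^{2n}(m+n)(1+zn)\le C\varepsilon(1+zm). \tag{C3}$$

The second moment of $z|n_k|$ under $Q$ is bounded, so $\mathbf E_QY_k^2\le C\varepsilon^2$.

For $1\le k<r$, call $f$ *free* if no $\xi_l$ with $l\ne k$, $0\le l\le r$, equals $\xi_k$ or $\xi_k+f$. Under $Q$, a sum of one or two steps takes a given value with probability at most $d$. For three steps the probability is at most $6d^2$: either the sum fixes the steps up to order, or one step is fixed and the other two cancel. The same bound holds for more steps, by conditioning. Therefore

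$$Q(f\text{ is not free})\le C(d+rd^2)\le Cd. \tag{C4}$$

Let $\mathcal E_k$ consist of the chain $\xi_k$, the chains $\xi_k+f$ with $f$ free, and the rungs joining them to $\xi_k$. Give it the weights $\tau\le t$, and put $R_k=Z(\mathcal E_k\setminus I_k)/Z(\mathcal E_k)$. This ratio is understood as a limit over finite heights. If no step is free, then $R_k=1$. Otherwise $\mathcal E_k\setminus I_k\subset\mathcal E\setminus\omega$. The Griffiths inequalities give $R\le\prod_kR_k$.

In $Z(\mathcal E_k)$ we retain the even sets that avoid the bonds of $I_k$. We also retain their vertex-disjoint unions with one rectangle that shares a bond with $I_k$. No set is counted twice.

A random even set, chosen with probability proportional to its weight, contains a given cycle with probability at most the weight of that cycle. Hence it touches a given rectangle with probability at most the total weight of the cycles that touch the rectangle.

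Let the rectangle occupy the heights $[a,a+n]$ along the chains. A cycle that touches it has either a rung at one of these heights or a vertex at height $a$. The rungs of a cycle in $\mathcal E_k$ come in $m\ge1$ consecutive opposite pairs. Cycles with a rung at a given height therefore have total weight at most $T^mz^{1-2m}=zA^m$. Cycles with a vertex at a given height have total weight at most $2A^m$, since that vertex lies on the central chain or on a side chain. Summing over $m$, the probability of touching is at most $Cd(1+zn)$.

With (C3), this yields $1/R_k\ge1+Y_k-V_k$, where

$$V_k=\phi(|n_k|)\sum_{f\text{ not free}}\tau_f^2+Cd\varepsilon(1+z|n_k|).$$

Using $R_k\le1$, (C4), and the independence of steps and lengths under $Q$, we obtain

$$R_k\le1-Y_k+V_k+Y_k^2,\qquad\mathbf E_Q(V_k+Y_k^2)\le Cd\varepsilon. \tag{C5}$$

*Short self-intersections.* For $5\le k<r$ we define two disjoint events, each of which excludes self-avoidance:

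- $S_k$: $f_k=-f_{k-1}$, $n_{k-1}\ne0$, and the segments $I_{k-2}$ and $I_k$ have a common site.
- $S_k'$: $(f_{k-3},\dots,f_k)=(f,f',-f,-f')$ for some $f\perp f'$, and $n_{k-3}=n_{k-2}=n_{k-1}=0$.

If $f_k=-f_{k-1}$ and $n_{k-1}=n>0$, the two segments meet exactly when $(-n_{k-2})_++(-n_k)_+\ge n$. Summing the geometric distributions gives

$$Q(S_k)=(1+O(d))\,\frac{2T}z\sum_{n\ge1}\tau_1^{2n}\left[\frac{2+\tau_1}{(1+\tau_1)^2}+\frac{(n-1)z}{1+\tau_1}\right],$$

$$\mathbf E_QY_k=\frac{2T}z\sum_{n\ge1}\tau_1^{2n}\left[\frac{\tau_1}{(1+\tau_1)^2}+\frac{(n-1)z\tau_1}{1+\tau_1}\right],\qquad Q(S_k')=(1+O(d))\frac Uz.$$

The two brackets add up to $1+nz$. By (2) and (6), the three quantities add up to $\varepsilon(1+O(d))$, in agreement with (B2).

Put $X_k=\min\{1,\mathbf 1_{S_k}+\mathbf 1_{S_k'}+Y_k\}$. The truncation removes at most $Y_k^2+Y_k\mathbf 1_{S_k\cup S_k'}$. Each of the two events prescribes $f_k$ in terms of earlier steps. The removed part therefore has $Q$-mean $O(d\varepsilon)$. For the same reason, the conditional mean of $X_k$ given all variables with smaller indices is at most $2d+\mathbf E_QY_k\le Cd$. Hence

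$$\mathbf E_QX_k=\varepsilon(1+O(d)),\qquad\mathbf E_P[X_lX_k]\le Cd\varepsilon\quad(l<k). \tag{C6}$$

Now condition on the walk up to and including $f_{k-5}$. Under $Q$, imposing admissibility at the indices $k-4\le l\le k+1$ reduces the mean of $X_k$ by $O(d\varepsilon)$. Indeed, a violation at $l$ requires $f_l=-f_{l-1}$. It is impossible on $S_k$ for $l=k$, and on $S_k'$ for $l=k-2,k-1,k$. In every other case, and always for the term $Y_k$, it prescribes a random step on which the term does not depend. This costs a factor of at most $d$. Comparing the transition probabilities, we get

$$\mathbf E_P[X_k\mid\text{the walk up to }f_{k-5}]\ge\varepsilon(1-Cd). \tag{C7}$$

*Completion of the proof.* Set $X_l=0$ for $l<5$, and $W_k=\prod_{l\le k}(1-X_l)$. Then

$$W_{k-6}\ge W_{k-1}\ge W_{k-6}-\sum_{l=k-5}^{k-1}X_l.$$

The variable $W_{k-6}$ is determined by the walk up to $f_{k-5}$. So (C6) and (C7) give

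$$\mathbf E_PW_k\le(1-\varepsilon)\,\mathbf E_PW_{k-1}+Cd\varepsilon.$$

For numbers in $[0,1]$ we have $\prod x_k\le\prod x_k'+\sum(x_k-x_k')_+$. We apply this to $x_k=(1-\mathbf 1_{S_k\cup S_k'})R_k$ and $x_k'=1-X_k$, $5\le k<r$. By (C5) and $P\le CQ$,

$$\mathbf E_P[\mathbf 1_{\rm sa}R]\le\mathbf E_PW_{r-1}+Crd\varepsilon\le e^{-\varepsilon(r-5)}+C\varepsilon\le e^{-\varepsilon(r-C)},$$

where the last step uses $r\varepsilon\le C$. The bound is uniform in $f_0$. Substituting it into (C2) gives $\ln\lambda\ge\varepsilon(1-Cd)$, which proves Statement 4.
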